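# A short proof of the double return times theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zorin-Kranich proved that for almost every $x$ the sequence $f_1(T^{an}x)f_2(T^{bn}x)$ is a good weight for the pointwise ergodic theorem. His proof combines Bourgain's double recurrence theorem with the Bourgain–Furstenberg–Katznelson–Ornstein criterion, Host–Kra structure theory and the nilsequence Wiener–Wintner theorem. We give a short proof that uses only double recurrence and the $L^2$ maximal inequality. The new ingredient is a Hilbert space argument showing that a bounded sequence is a good weight as soon as its autocorrelations satisfy a Cauchy condition.

## 1. Introduction

A *system* is a probability space with a measure-preserving transformation, not necessarily ergodic. A bounded sequence $(c_n)_{n\ge1}$ is a *good weight* if, for every system $(Y,\nu,S)$ and every $g\in L^\infty(\nu)$, the averages
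$$\frac1N\sum_{n=1}^N c_n\,g(S^ny)$$
converge for $\nu$-almost every $y$.

**Theorem 1** (Zorin-Kranich [16]). *Let $(X,\mu,T)$ be an invertible system, let $a,b\in\mathbb Z$, and let $f_1,f_2\in L^\infty(\mu)$. Then for $\mu$-almost every $x$ the sequence*
$$c_n=f_1(T^{an}x)\,f_2(T^{bn}x)$$
*is a good weight.*

We use the following two published results.

**(M) The maximal inequality** [15]. *For every system $(Y,\nu,S)$ and every $\phi\in L^2(\nu)$,*
$$\Big\|\sup_{N\ge1}\frac1N\sum_{n=1}^N|\phi|\circ S^n\Big\|_2\le 2\|\phi\|_2 .$$

**(B) Bourgain's double recurrence theorem** [3]. *For every invertible system $(X,\mu,T)$, all $a,b\in\mathbb Z$ and all $f_1,f_2\in L^\infty(\mu)$, the averages $\frac1N\sum_{n=1}^N f_1(T^{an}x)f_2(T^{bn}x)$ converge for almost every $x$.*

Statement (B) is the case $g=1$ of Theorem 1, so every proof must either quote it or reprove it. It is also a black box in [16]. The difficulty of Theorem 1 beyond (B) is to find one set of points $x$ that works for all $(Y,\nu,S,g)$. That part is proved here in full.

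### Previous work

With one function in place of two, Theorem 1 is Bourgain's return times theorem. Its standard short proof is due to Bourgain, Furstenberg, Katznelson and Ornstein (BFKO) [4]. Other proofs include [13] and [11]. The BFKO proof splits off the Kronecker factor and treats the remainder by a covering argument with many layers. It yields a criterion: if the autocorrelations of $c$ are small in a suitable sense, then the weighted averages tend to zero. This criterion was made explicit by Lesigne, Mauduit and Mossé [12]; see also [14, 17].

For two functions, Assani [1] treated weakly mixing systems. Assani, Duncan and Moore [2] proved the Wiener–Wintner version, which gives convergence in $L^2(\nu)$. For general bounded weights, norm convergence does not imply pointwise convergence; see [5].

The only proof of Theorem 1 that I know is the one in [16]. Since the BFKO criterion can only prove convergence to zero, that proof first decomposes $f_1$ and $f_2$ by the structure theorem for the $U^3$ seminorm [9, 6]. It verifies the criterion for the uniform parts, using seminorm estimates and an explicit joining over the Kronecker factor. It treats the structured parts by the nilsequence Wiener–Wintner theorem [10].

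### What is new

1. Proposition 2 is a criterion for *convergence*, with no condition on the limit. Its hypothesis is weaker than that of BFKO. Its proof consists of one change of summation variable and one weak limit, and involves no covering construction.
2. With this criterion the functions need not be decomposed. The resulting proof of Theorem 1, in Sections 2 and 3, uses no uniformity seminorms, structure theorem, nilsequences, Wiener–Wintner theorem or Kronecker factor. Nor does it quote the BFKO criterion or the return times theorem.
3. As a by-product, the argument characterises bounded good weights in terms of their own Furstenberg systems (Theorem 3). This is not needed for Theorem 1.

Several ideas are borrowed. Comparing short initial segments of $c$ with a much longer one is the idea of [4]. Linearising a maximum and passing to the adjoint is the classical Kolmogorov–Seliverstov–Plessner method. Applying (B) twice, first on $X$ and then on a threefold self-joining, is Zorin-Kranich's idea [16]. The joining goes back to Furstenberg [8]; here we need only its invariance and no formula for it.

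## 2. A criterion for good weights

For a sequence $(c_n)_{n\ge1}$ in $[-1,1]$ and positive integers $h$, $N$ and $L\le R$, put
$$K_N(h)=\frac1N\sum_{n=1}^N c_nc_{n+h},\qquad D_{L,R}(h)=\max_{L\le M,N\le R}|K_M(h)-K_N(h)|.$$

**Proposition 2.** *Suppose that*
$$\varepsilon_L:=\sup_{R\ge L}\ \limsup_{H\to\infty}\ \frac1H\sum_{h=1}^H D_{L,R}(h)\longrightarrow0\qquad(L\to\infty).\tag{1}$$
*Then $c$ is a good weight.*

*Proof.* Fix $(Y,\nu,S)$ and $g$. By linearity we may assume that $g$ takes values in $[-1,1]$. We may also assume that $S$ is invertible. Indeed, the conclusion depends only on the law of the stationary process $(g\circ S^n)_{n\ge0}$, and this law extends to a shift-invariant measure on $[-1,1]^{\mathbb Z}$.

For $\phi$ in the real Hilbert space $L^2(\nu)$, define
$$A_N\phi=\frac1N\sum_{n=1}^Nc_n\,\phi\circ S^n,\qquad \Omega(\phi)=\inf_{L\ge1}\int\sup_{M,N\ge L}|A_M\phi-A_N\phi|\,d\nu .$$
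The integrals are finite by (M), and they decrease with $L$. It suffices to show that $\Omega(g)=0$, since then $(A_Ng(y))_N$ is a Cauchy sequence for almost every $y$.

**Step 1: a vector that detects the oscillation of $A_Ng$.** For each $L$, monotone convergence gives an integer $R_L\ge L$ such that
$$\int\max_{L\le M,N\le R_L}(A_Mg-A_Ng)\,d\nu\ \ge\ \Omega(g)-\frac1L .$$
Let $(M_L(y),N_L(y))$ be the lexicographically first pair attaining this maximum at $y$. It depends measurably on $y$. Define $w_L\in L^2(\nu)$ by
$$\langle\phi,w_L\rangle=\int\big(A_{M_L(y)}\phi(y)-A_{N_L(y)}\phi(y)\big)\,d\nu(y)\qquad(\phi\in L^2(\nu)).\tag{2}$$
By (M), the right side is a linear functional of norm at most $4$. So $w_L$ exists and $\|w_L\|_2\le4$.

Choose a subsequence along which $w_L$ converges weakly to some $w$. We have $\langle g,w_L\rangle\ge\Omega(g)-1/L$, and the integrand in (2) is at most $\sup_{M,N\ge L}|A_M\phi-A_N\phi|$. Passing to the limit gives
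$$\Omega(g)\le\langle g,w\rangle,\qquad\text{and}\qquad\langle\phi,w\rangle\le\Omega(\phi)\quad\text{for every }\phi\in L^2(\nu).\tag{3}$$

**Step 2: the averages of $w_L$ are small.** Fix $L$ and write $R=R_L$. For $1\le n\le R$ let
$$k_n(y)=\frac{\mathbf 1_{\{n\le M_L(y)\}}}{M_L(y)}-\frac{\mathbf 1_{\{n\le N_L(y)\}}}{N_L(y)}\ \in[-1,1].$$
The right side of (2) equals $\sum_{n=1}^R c_n\int k_n\cdot(\phi\circ S^n)\,d\nu$. Since $S$ preserves $\nu$, it follows that
$$w_L=\sum_{n=1}^Rc_n\,k_n\circ S^{-n}.$$
Substituting $m=n+h$, we obtain
$$A_Hw_L(y)=\frac1H\sum_{n=1}^R\sum_{m=1}^Hc_nc_m\,k_n(S^{m-n}y)=\frac1H\sum_{n=1}^R\ \sum_{h=1-n}^{H-n}c_nc_{n+h}\,k_n(S^hy).$$
Replace the range of $h$ by $1\le h\le H$. This adds or removes at most $2R$ terms for each $n$, so the error is at most $2R^2/H$. For each fixed $h\ge1$,
$$\sum_{n=1}^Rc_nc_{n+h}\,k_n(S^hy)=K_{M_L(S^hy)}(h)-K_{N_L(S^hy)}(h),$$
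and this has absolute value at most $D_{L,R}(h)$, whatever $y$ is. Hence
$$\|A_Hw_L\|_\infty\le\frac1H\sum_{h=1}^HD_{L,R_L}(h)+\frac{2R_L^2}{H}.\tag{4}$$
Thus $\limsup_{H\to\infty}\|A_Hw_L\|_\infty\le\varepsilon_L$, and so $\Omega(w_L)\le2\varepsilon_L$.

**Step 3: conclusion.** Taking $\phi=w_L$ in (3) gives
$$\langle w_L,w\rangle\le\Omega(w_L)\le2\varepsilon_L .$$
Let $L\to\infty$ along the subsequence. The left side tends to $\|w\|_2^2$, and the right side tends to $0$ by (1). So $w=0$, and the first inequality in (3) gives $\Omega(g)=0$. ∎

## 3. Proof of Theorem 1

Good weights form a vector space, so we may assume that $f_1$ and $f_2$ take values in $[-1,1]$. The map
$$x\mapsto\big(f_1(T^nx),f_2(T^nx)\big)_{n\in\mathbb Z}$$
carries $\mu$ to a shift-invariant Borel measure on $([-1,1]^2)^{\mathbb Z}$, and the sequence $c$ depends only on the image of $x$. We may therefore assume that $X$ is a compact metric space, $T$ is a homeomorphism, and $f_1,f_2$ are continuous.

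**First application of (B).** Apply (B) to all pairs of functions from a countable dense subset of $C(X)$. Their tensor products span a dense subspace of $C(X^2)$. Hence, for all $x$ in a Borel set $X_0$ of full measure, the weak-* limit
$$\lambda_x=\lim_{H\to\infty}\frac1H\sum_{h=1}^H\delta_{(T^{ah}x,\,T^{bh}x)}\tag{5}$$
exists. The map $x\mapsto\lambda_x$ is Borel on $X_0$, being a pointwise limit of continuous maps. Define a probability measure on $X^3$ by
$$\lambda=\int\delta_x\otimes\lambda_x\,d\mu(x).$$
For $F\in C(X^3)$, bounded convergence gives
$$\int F\,d\lambda=\lim_{H\to\infty}\frac1H\sum_{h=1}^H\int F(x,T^{ah}x,T^{bh}x)\,d\mu(x).$$
Since $T$ preserves $\mu$, each integral on the right is unchanged when $F$ is composed with $T\times T\times T$. So $(X^3,\lambda,T\times T\times T)$ is an invertible system.

**Second application of (B).** Apply (B) on this system to the functions $(x,u,v)\mapsto f_1(x)f_1(u)$ and $(x,u,v)\mapsto f_2(x)f_2(v)$. It shows that the continuous functions
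$$B_N(x,u,v)=\frac1N\sum_{n=1}^Nf_1(T^{an}x)f_1(T^{an}u)\,f_2(T^{bn}x)f_2(T^{bn}v)$$
converge $\lambda$-almost everywhere. By the definition of $\lambda$, there is a set $X'\subset X_0$ of full measure such that, for every $x\in X'$, the functions $B_N(x,\cdot,\cdot)$ converge $\lambda_x$-almost everywhere.

**Verification of (1).** Fix $x\in X'$ and let $c_n=f_1(T^{an}x)f_2(T^{bn}x)$. Then
$$K_N(h)=B_N(x,T^{ah}x,T^{bh}x).$$
A maximum of finitely many continuous functions is continuous, so (5) gives
$$\lim_{H\to\infty}\frac1H\sum_{h=1}^HD_{L,R}(h)=\int\max_{L\le M,N\le R}|B_M-B_N|(x,u,v)\,d\lambda_x(u,v).$$
Consequently
$$\varepsilon_L\le\int\sup_{M,N\ge L}|B_M-B_N|(x,u,v)\,d\lambda_x(u,v),$$
and the right side tends to $0$ by bounded convergence. By Proposition 2, $c$ is a good weight. ∎

## 4. Complements

The proof of Theorem 1 is complete. This section records what else the argument gives.

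**Any number of functions.** Fix integers $a_1,\dots,a_d$. Suppose that the averages $\frac1N\sum_{n=1}^N\prod_{i=1}^d f_i(T^{a_in}x)$ converge almost everywhere for all invertible systems and all bounded $f_i$. Then $\prod_{i=1}^d f_i(T^{a_in}x)$ is a good weight for almost every $x$. The proof is that of Section 3, with $X^{d+1}$ in place of $X^3$ and with the functions $(x,u_1,\dots,u_d)\mapsto f_i(x)f_i(u_i)$.

For $d=1$ the hypothesis is Birkhoff's theorem. So Bourgain's return times theorem follows from Birkhoff's theorem and (M) alone. For $d=2$ the hypothesis is (B), of which further proofs are given in [7, 11]. For $d\ge3$ we claim only the implication.

**The limit.** By bounded convergence, the pointwise limit in Theorem 1 equals the $L^2(\nu)$ limit. Results on the latter, such as the characteristic factors obtained from [2], therefore carry over.

**A characterisation of good weights.** A complex sequence is a good weight exactly when its real and imaginary parts are, so it is enough to consider sequences in $[-1,1]$. Set $c_0=0$ and regard $c$ as a point of $\Sigma=[-1,1]^{\{0,1,2,\dots\}}$, with shift $\sigma$. Let $V$ be the set of weak-* limit points of the measures
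$$\rho_H=\frac1H\sum_{h=1}^H\delta_{\sigma^hc}.$$
Each $\rho\in V$ is $\sigma$-invariant. The systems $(\Sigma,\rho,\sigma)$ are the *Furstenberg systems* of $c$.

**Theorem 3.** *The sequence $c$ is a good weight if and only if, for every $\rho\in V$, the averages $Q_N(\xi)=\frac1N\sum_{n=1}^Nc_n\xi_n$ converge for $\rho$-almost every $\xi\in\Sigma$.*

*Proof.* For necessity, take $g(\xi)=\xi_0$ on $(\Sigma,\rho,\sigma)$.

For sufficiency, keep the notation from the proof of Proposition 2. Formulas (2), (3) and (4) did not use hypothesis (1), and it is again enough to show that $w=0$. Put
$$G_L=\max_{L\le M,N\le R_L}|Q_M-Q_N|\in C(\Sigma),$$
and write $\rho(G_L)=\int G_L\,d\rho$. Since $D_{L,R_L}(h)=G_L(\sigma^hc)$, inequality (4) reads
$$\|A_Hw_L\|_\infty\le\rho_H(G_L)+\frac{2R_L^2}{H}.$$

Let $P_J$ be the sum of the laws under $\nu$ of $y\mapsto\rho_{M_J(y)}$ and $y\mapsto\rho_{N_J(y)}$. It is a measure of mass $2$ on the compact metrisable space of probability measures on $\Sigma$. Formula (2), with index $J$ and $\phi=w_L$, gives
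$$\langle w_L,w_J\rangle\le\int\rho(G_L)\,dP_J(\rho)+\frac{4R_L^2}{J}.$$
Refine the subsequence defining $w$ so that $P_J$ converges weak-* to a measure $P$. For every $J_0$, the measure $P$ is carried by the closure of $\{\rho_H:H\ge J_0\}$. It is therefore carried by the intersection of these closures, which is $V$. Letting $J\to\infty$ along the subsequence, we get
$$\langle w_L,w\rangle\le\int_V\rho(G_L)\,dP(\rho).$$

We have $0\le G_L\le2$, and the hypothesis gives $\rho(G_L)\to0$ for every $\rho\in V$. By bounded convergence the right side tends to $0$ as $L\to\infty$. Along the subsequence the left side tends to $\|w\|_2^2$. Hence $w=0$. ∎
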